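# A greedy proof of the Permuter–Weissman cascade source coding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuter and Weissman determined the rate–distortion region of a three-node cascade whose first two nodes share side information. We give a short, self-contained proof of their theorem. A single greedy pass labels each source pair with both reconstructions at once, and the two rate constraints follow by counting disjoint sets. The proof uses no random codebook, binning, rate splitting or typicality lemma. Its only limit theorem is the weak law of large numbers. The same argument gives their triangular theorem without the Markov lemma.

## 1. Introduction

### 1.1 The theorem

All alphabets are finite, logarithms are to base 2, and $[M]=\{1,\dots,M\}$. The pairs $(X_i,Y_i)$ are i.i.d. with law $p(x,y)$. The distortion measures $d_1:\mathcal X\times\mathcal A\to[0,\infty)$ and $d_2:\mathcal X\times\mathcal B\to[0,\infty)$ are extended to sequences by averaging. We write $A,B$ for the reconstructions called $\hat X_1,\hat X_2$ in [1].

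An $(n,M_1,M_2)$ *code* consists of four maps:

- The encoder sends $T_1=f_1(X^n,Y^n)\in[M_1]$ to User 1.
- User 1 outputs $\hat A^n=g_1(T_1,Y^n)$ and sends $T_2=f_2(T_1,Y^n)\in[M_2]$ to User 2.
- User 2 outputs $\hat B^n=g_2(T_2)$.

A pair $(R_1,R_2)$ is *achievable* at $(D_1,D_2)$ if, for every $\varepsilon>0$ and all sufficiently large $n$, some code has $M_j\le 2^{nR_j}$ for $j=1,2$ and

$$\mathbb E\,d_1(X^n,\hat A^n)\le D_1+\varepsilon,\qquad \mathbb E\,d_2(X^n,\hat B^n)\le D_2+\varepsilon .$$

The *achievable region* is the closure of the set of achievable pairs.

**Theorem 1** (Permuter and Weissman [1, Theorem 1]). *The achievable region is the set of pairs $(R_1,R_2)$ for which some test channel $p(a,b|x,y)$ satisfies*

$$R_1\ge I(X;A,B|Y),\qquad R_2\ge I(X,Y;B), \tag{1}$$

$$\mathbb E\,d_1(X,A)\le D_1,\qquad \mathbb E\,d_2(X,B)\le D_2. \tag{2}$$

### 1.2 Previous proofs

Yamamoto [2] proved the case without side information. The converse of Theorem 1 is routine, and the work lies in achievability.

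The proof in [1] splits the first rate as $I(X;B|Y)+I(X;A|Y,B)$. It draws a random codebook for $B^n$ and bins it. User 1 recovers the chosen codeword from its bin and $Y^n$. A further random codebook for each $(y^n,b^n)$ conveys $A^n$. The error analysis is omitted in [1]. Chia, Permuter and Weissman [3] supply it for a more general model. In textbook terms [4], it needs two covering arguments, one packing argument, and the typicality estimates behind them.

Later tools remove typicality from proofs of this kind. They include the likelihood encoder [5], the strong functional representation lemma [6], the Poisson matching lemma [7], and Liu and Li's one-shot theorem for general acyclic networks [8].

The shortest route I know from these tools to Theorem 1 is the following, although I have not seen it in print. Select $B^n$ and then $A^n$ using two independent Poisson processes. Describe them by two ranks on the first link and one rank on the second. Bound the three ranks by the generalized Poisson matching lemma, and then fix the shared randomness. This avoids binning, but it keeps the two random layers and the rate split, and the matching lemma needs its own proof.

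### 1.3 What is new

The new ingredient is Lemma 2, which replaces the layered random scheme by one greedy pass with an erasing step.

| | Typicality [1, 3] | Poisson route via [7] | This paper |
|---|---|---|---|
| Layers of random codebooks | two | two | none |
| First message | bin index and refinement index | two ranks | one index |
| Coding lemmas required | covering, packing, typicality estimates | generalized Poisson matching | none |
| Rate conditions to check | three, then recombined | three, then recombined | exactly the two in (1) |
| Construction uses the test channel | yes | yes | no |

Greedy constructions are classical in channel coding (Feinstein [9]) and in set covering (for example, Lovász [10]). Saito and Matsushima [11] use one for point-to-point lossy coding. Truncating a likelihood ratio, as in (5) and (6) below, is also standard [12, §10.5], and an arbitrary target set is used in [8]. To my knowledge, the erasing step and its use to control both links at once are new. The converse is the usual one from [1], written compactly.

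Section 2 is the complete proof of Theorem 1. Section 3 contains by-products.

## 2. Proof of Theorem 1

### 2.1 The greedy code

We first work at blocklength one. Think of $F$ below as the set of acceptable outcomes.

**Lemma 2.** *Let $(X,Y,A,B)$ have law $p$ on a product of finite sets, and put*

$$L_1=\frac{p(X|Y,A,B)}{p(X|Y)},\qquad L_2=\frac{p(X,Y|B)}{p(X,Y)} .$$

*For any set $F$ of quadruples and any positive integers $M_1,M_2$, there is a $(1,M_1,M_2)$ code such that, for every $\delta>0$,*

$$\Pr[(X,Y,\hat A,\hat B)\notin F]\le \Pr[(X,Y,A,B)\notin F]+\Pr[L_1>\delta M_1]+\Pr[L_2>\delta M_2]+2\delta. \tag{3}$$

*Proof.* Ignore values of $y$ with $p(y)=0$, and write $p(C|y)=\Pr[X\in C\mid Y=y]$.

**Labelling.** Initially every pair $(x,y)$ is unlabelled. Run one round for each $b\in\mathcal B$, in any order. Round $b$ has two steps.

1. For each $(y,a)$ in turn, let $C$ be the set of $x$ such that $(x,y)$ is currently unlabelled and $(x,y,a,b)\in F$. If $p(C|y)\ge 1/M_1$, give the label $(a,b)$ to every pair in $C\times\{y\}$. Otherwise *skip* $C$.
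2. If the pairs labelled in this round have total probability less than $1/M_2$, *erase* all their labels.

A label that survives its own round is permanent.

**The code.** Consider the final labelling. For fixed $y$, the labels that occur occupy disjoint sets of conditional probability at least $1/M_1$. So they fit in a list of length at most $M_1$. The values of $b$ that occur in labels occupy disjoint sets of probability at least $1/M_2$. So they fit in a single list of length at most $M_2$.

The encoder sends the position of the label of $(x,y)$ in the list for $y$. User 1 knows $y$ and looks up $(a,b)$. It outputs $a$ and forwards the position of $b$ in the second list. User 2 outputs $b$. Define the maps arbitrarily on all remaining inputs. The outcome lies in $F$ whenever $(x,y)$ is labelled.

**The error.** Let $S_{y,a,b}$ be the set skipped at $(y,a)$ in round $b$, and let $E_b$ be the set of pairs erased in round $b$. Take these sets to be empty when no skip or erasure occurred. By construction,

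$$p(S_{y,a,b}|y)<1/M_1,\qquad p(E_b)<1/M_2 .$$

If $(x,y)$ ends unlabelled, then for every $(a,b)$,

$$(x,y,a,b)\in F\quad\Longrightarrow\quad x\in S_{y,a,b}\ \text{ or }\ (x,y)\in E_b. \tag{4}$$

Indeed, the pair was unlabelled when round $b$ began. If it received a label in that round, the label was erased. If it did not, then $x$ belonged to the set $C$ considered at $(y,a)$, and that set was skipped.

Apply (4) to the random quadruple $(X,Y,A,B)$. Where $L_1\le\delta M_1$ we have $p(x|y,a,b)\le\delta M_1\,p(x|y)$, so

$$\Pr[X\in S_{Y,A,B},\ L_1\le\delta M_1]\le\sum_{y,a,b}p(y,a,b)\,\delta M_1\,p(S_{y,a,b}|y)\le\delta. \tag{5}$$

In the same way,

$$\Pr[(X,Y)\in E_B,\ L_2\le\delta M_2]\le\sum_b p(b)\,\delta M_2\,p(E_b)\le\delta. \tag{6}$$

By (4)–(6) and the union bound, the probability that $(X,Y)$ ends unlabelled is at most the right side of (3). ∎

### 2.2 Achievability

Fix a test channel satisfying (1) and (2). The achievable region is closed, so we may assume that both inequalities in (1) are strict. Let $(X^n,Y^n,A^n,B^n)$ consist of $n$ independent copies of $(X,Y,A,B)$. Apply Lemma 2 to these blocks, with $M_j=\lfloor2^{nR_j}\rfloor$ and $\delta=1/n$.

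The variables $\frac1n\log L_1$ and $\frac1n\log L_2$ are averages of i.i.d. terms with means $I(X;A,B|Y)$ and $I(X,Y;B)$. Also $\frac1n\log(\delta M_j)\to R_j$. By the weak law of large numbers, the last three terms of (3) tend to zero. Hence, for any sets $F_n$, there are codes of these sizes with

$$\Pr[(X^n,Y^n,\hat A^n,\hat B^n)\notin F_n]\le\Pr[(X^n,Y^n,A^n,B^n)\notin F_n]+o(1). \tag{7}$$

Let $F_n$ be the set on which $d_1(x^n,a^n)\le D_1+\varepsilon/2$ and $d_2(x^n,b^n)\le D_2+\varepsilon/2$. By (2) and the weak law, the right side of (7) tends to zero. The $j$th expected distortion is therefore at most $D_j+\varepsilon/2+o(1)\cdot\max d_j$. This is at most $D_j+\varepsilon$ for all large $n$.

### 2.3 Converse

Take a code with $M_j\le2^{nR_j}$ and expected distortions at most $D_j+\varepsilon$. Let $J$ be uniform on $[n]$ and independent of the source. Given $Y^n$, the pair $(\hat A^n,\hat B^n)$ takes at most $M_1$ values. Entropy is subadditive and is reduced by conditioning, so

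$$nR_1\ge I(X^n;\hat A^n,\hat B^n|Y^n)\ge nH(X|Y)-\sum_{i}H(X_i|Y_i,\hat A_i,\hat B_i)\ge nI(X_J;\hat A_J,\hat B_J|Y_J).$$

Likewise $\hat B^n$ takes at most $M_2$ values, so

$$nR_2\ge I(X^n,Y^n;\hat B^n)\ge nH(X,Y)-\sum_iH(X_i,Y_i|\hat B_i)\ge nI(X_J,Y_J;\hat B_J).$$

The pair $(X_J,Y_J)$ has law $p(x,y)$, and the expected distortions of $\hat A_J$ and $\hat B_J$ are those of the code. Thus (1) and (2) hold with $D_j+\varepsilon$ in place of $D_j$.

Test channels form a compact set, on which the quantities in (1) and (2) are continuous. We may therefore let $\varepsilon\to0$ and pass to limits of achievable pairs. This proves Theorem 1. ∎

## 3. By-products

### 3.1 Near-optimality at every blocklength

The labelling depends only on the source law, $F$, $M_1$ and $M_2$. It can be compared directly with any other code. Say that a code *fails* when its outcome is outside $F$.

**Proposition 3.** *If some code with message sizes $(N_1,N_2)$ fails with probability $e$, then the greedy code with message sizes $(M_1,M_2)$ fails with probability at most $e+N_1/M_1+N_2/M_2$.*

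*Proof.* Apply (4) with $(a,b)$ equal to the other code's outputs on $(x,y)$. For each $y$, that code uses at most $N_1$ pairs $(a,b)$. The union of the corresponding sets $S_{y,a,b}$ has conditional probability at most $N_1/M_1$. The code also uses at most $N_2$ values of $b$, and the union of the corresponding sets $E_b$ has probability at most $N_2/M_2$. ∎

So $k$ extra bits on each link bring the greedy code within $2^{1-k}$ of the optimal failure probability. The construction is exhaustive, and no computational efficiency is claimed.

### 3.2 The triangular network

Add a direct message $T_3=f_3(X^n,Y^n)\in[M_3]$ from the encoder to User 2, who now outputs $\hat B^n=g_2(T_2,T_3)$.

**Theorem 4** (Permuter and Weissman [1]). *The achievable region consists of the triples satisfying*

$$R_1\ge I(X;A,U|Y),\qquad R_2\ge I(X,Y;U),\qquad R_3\ge I(X;B|U)$$

*for some $p(a,b,u|x,y)$ obeying (2). One may take $|\mathcal U|\le N+2$, where $N=|\mathcal X||\mathcal Y||\mathcal A||\mathcal B|$.*

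The achievability proof in [1] reduces to distributions with a Markov structure and then invokes the Markov lemma. Because (7) allows arbitrary sets $F_n$, we need neither step.

*Achievability.* Assume that the three inequalities are strict. First apply (7) to the quadruple $(X,U,B,\text{constant})$ with rates $(R_3,1)$, treating $U$ as side information. Keep only the encoder $\varphi$ and the first decoder $\psi$, and put $h(x^n,u^n)=\psi(\varphi(x^n,u^n),u^n)$. Choosing the target set to enforce the $d_2$ constraint gives, under the i.i.d. law,

$$\Pr[d_2(X^n,h(X^n,U^n))\le D_2+\varepsilon/2]\to1 .$$

Next apply (7) to $(X,Y,A,U)$ with rates $(R_1,R_2)$ and

$$F_n=\{(x^n,y^n,a^n,u^n):\ d_1(x^n,a^n)\le D_1+\varepsilon/2,\ \ d_2(x^n,h(x^n,u^n))\le D_2+\varepsilon/2\}.$$

The i.i.d. probability of $F_n$ tends to one. Hence the resulting cascade code has $(X^n,Y^n,\hat A^n,\hat U^n)\in F_n$ with probability tending to one.

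The encoder can compute $\hat U^n$, so it sends $\varphi(X^n,\hat U^n)$ on the direct link. User 2 outputs $h(X^n,\hat U^n)$. The distortion bounds follow as in §2.2.

*Converse* (as in [1]). Put $U_i=(T_2,X^{i-1},Y^{i-1})$ and $U=(U_J,J)$. The triple $(Y_i,\hat A_i,U_i)$ is a function of $(T_1,Y^n,X^{i-1})$, and $\hat B_i$ is a function of $(T_3,U_i)$. The chain rule gives

$$\begin{aligned}
nR_1&\ge I(X^n;T_1|Y^n)=nH(X|Y)-\sum_iH(X_i|T_1,Y^n,X^{i-1})\ge nI(X_J;\hat A_J,U|Y_J),\\
nR_2&\ge I(X^n,Y^n;T_2)=\sum_iI(X_i,Y_i;U_i)=nI(X_J,Y_J;U),\\
nR_3&\ge I(X^n,Y^n;T_3|T_2)=\sum_iI(X_i,Y_i;T_3|U_i)\ge nI(X_J;\hat B_J|U).
\end{aligned}$$

To bound $|\mathcal U|$, fix the conditional laws $p(x,y,a,b|u)$ and vary the weights $p(u)\ge0$. Preserving $p(x,y,a,b)$, $H(X|Y,A,U)$ and $H(X,Y|U)$ imposes $N+2$ linear equations. These define a nonempty polytope of probability vectors. The linear function $I(X;B|U)$ is minimized at a vertex, and a vertex has at most $N+2$ nonzero weights. Compactness now finishes the proof as in §2.3. ∎

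The explicit Gaussian formulas and the multi-user extension in [1] are separate results and are not treated here.
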